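\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[The cube problem for $C(K)$-spaces]{A Banach space $C(K)$
  isomorphic to its cube but not to its square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46E15; Secondary 03E05, 46B26, 47L10}

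\begin{abstract}
  Koszmider asked whether a Banach space of the form $C(K)$ can be
  isomorphic to its cube without being isomorphic to its square. We
  show in ZFC that it can. More generally, for every abelian
  group~$G$, there are compact spaces $K_g$, $g\in G$, such that
  $K_g\sqcup K_h$ is homeomorphic to $K_{g+h}$, while the Banach
  spaces $C(K_g)$ are pairwise non-isomorphic. We then prove that the
  semigroup of isomorphism classes of all separable real Banach spaces
  embeds in that of the $C(K)$-spaces of density~$\aleph_1$. Both
  results rest on an operator-valued version of the Loy--Willis
  character of $\B(C([0,\omega_1]))$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Gowers~\cite{Go} solved the Schroeder--Bernstein problem for Banach
spaces by means of a space which is isomorphic to its cube but not to
its square, and Gowers and Maurey \cite[Section~4.4]{GM} found another
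space of this kind. Koszmider~\cite{Ko} later showed that the
Schroeder--Bernstein property fails even among the spaces $C(K)$ of
continuous functions on compact Hausdorff spaces. He left open whether
such a space can be isomorphic to its cube but not to its square
\cite[Section~1]{Ko}, and we know of no earlier answer, even under
additional set-theoretic axioms. Our first result gives one in ZFC.
Here $\sqcup$ denotes disjoint union and $\mathfrak{c}$ the
cardinality of the continuum.

\begin{theorem}\label{cubethm}
  There is a totally disconnected compact Hausdorff space~$K$ of
  weight~$\mathfrak{c}$ such that $K$ is homeomorphic to
  $K\sqcup K\sqcup K$, but $C(K)$ is not isomorphic to
  $C(K)\oplus C(K)$.
\end{theorem}

Thus $C(K)$ is even isometric to its cube. To obtain~$K$, take
$G=\mathbb{Z}/2\mathbb{Z}$ and $K=K_1$ in the following theorem, which
is proved in Section~\ref{secgroups}.

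\begin{theorem}\label{groupthm}
  For every abelian group~$G$, there is a family $(K_g)_{g\in G}$ of
  totally disconnected compact Hausdorff spaces such that, for all
  $g,h\in G$:
  \begin{enumerate}
  \item $K_g\sqcup K_h$ is homeomorphic to $K_{g+h};$
  \item the Banach spaces $C(K_g)$ and $C(K_h)$ are isomorphic only if
    $g=h$.
  \end{enumerate}
  If $G$ is countable, then the spaces $K_g$ can be chosen to have
  weight~$\mathfrak{c}$.
\end{theorem}

The group $\mathbb{Z}/2\mathbb{Z}$ also yields two non-isomorphic
$C(K)$-spaces with isometric squares, and $\mathbb{Z}/n\mathbb{Z}$
yields a space~$K$ for which $C(K)^j\cong C(K)^k$ precisely when
$j\equiv k \pmod n$.

The closest earlier results are the following.
\begin{enumerate}
\item Work of Hanf and Tarski (see~\cite{Ha}) provides a compact
  space~$K$ which is homeomorphic to $K\sqcup K\sqcup K$ but not to
  $K\sqcup K$.
\item Ad\'amek, Koubek and Trnkov\'a~\cite{AKT} proved the version of
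  Theorem~\ref{groupthm} in which the spaces $K_g$ are only required
  to be non-homeomorphic, that is, the spaces $C(K_g)$ are only
  required to be non-isometric.
\item Ketonen~\cite{Ke} represented every countable commutative
  semigroup, in the same topological sense, by metrizable compact
  spaces.
\item Koszmider~\cite{Ko} constructed a compact space $K_0$ with
  clopen subsets $K_2\subseteq K_1$ such that $K_0$ is homeomorphic
  to~$K_2$, but $C(K_0)\not\cong C(K_1)$.
\end{enumerate}
Topological distinctions of the first three kinds need not survive the
passage to isomorphism classes of Banach spaces. Indeed, $C(K)$ is
isomorphic to its square whenever $K$ is infinite and metrizable, by
the classification due to Miljutin, Bessaga and Pe{\l}czy\'nski
(see~\cite{Se}).
\medskip

The least weight at which the cube phenomenon could occur is
therefore~$\aleph_1$. In Section~\ref{sectransfer} we show that, at
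this weight, $C(K)$-spaces reproduce all the direct-sum relations
among separable real Banach spaces.

\begin{theorem}\label{transferthm}
  Let the scalars be real. With each separable Banach space~$E$ one
  can associate a compact Hausdorff space $K_E$ of weight~$\aleph_1$
  such that, for all separable Banach spaces $E$ and~$F$:
  \begin{enumerate}
  \item $C(K_{E\oplus F})\cong C(K_E)\oplus C(K_F);$
  \item $C(K_E)\cong C(K_F)$ if and only if $E\cong F;$
  \item $C(K_E)$ is isomorphic to a complemented subspace of $C(K_F)$
    if and only if $E$ is isomorphic to a complemented subspace
    of~$F;$
  \item there are bounded linear surjections
    $\B(C(K_E),C(K_F))\to\B(E,F)$ which preserve composition and
    identity operators.
  \end{enumerate}
\end{theorem}

There is a separable real Banach space which is isomorphic to its cube
but not to its square (see \cite[Section~4.4]{GM} and~\cite{FG}), and
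there are continuum many pairwise non-isomorphic separable real Banach
spaces which embed complementably in each other
\cite[Theorem~3.9]{FG}. This gives the following consequence.

\begin{corollary}\label{aleph1cor}
  Among the real $C(K)$-spaces of density~$\aleph_1$, there is one
  which is isomorphic to its cube but not to its square, and there are
  continuum many pairwise non-isomorphic ones which embed
  complementably in each other.
\end{corollary}

Our method grows out of the study of operators on $C([0,\omega_1])$.
Loy and Willis~\cite{LW} found a character on the algebra of these
operators. Kania and Laustsen~\cite{KL} proved that its kernel is the
only maximal ideal; their key step interleaves bounds for the supports
of the rows and the columns of an operator until the operator becomes
diagonal along a closed unbounded set. Kania, Koszmider and
Laustsen~\cite{KKL} subsequently described the character as the value
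of this diagonal. We apply the same idea to functions with values in a
Banach space~$W$, so that the diagonal is an operator on~$W$. The new
ingredient, developed in Section~\ref{seccharacter}, is a twisting of
the function space which forces the diagonal to preserve prescribed
subspaces of~$W$. When these subspaces are suitable subalgebras, the
twisted space is still an algebra of continuous functions.

\section{Preliminaries}
\noindent
The scalars may be real or complex, except in
Section~\ref{sectransfer}. Operators are bounded and linear, and
$X\cong Y$ means that the Banach spaces $X$ and~$Y$ are isomorphic.
Finite direct sums carry the maximum norm, and $\N=\{1,2,\ldots\}$.

By a \emph{$C_0$-algebra} we mean a closed subalgebra of some
$\ell_\infty(\Delta)$ which is closed under complex conjugation. Such
an algebra is isometrically isomorphic to $C_0(L)$ for a locally
compact Hausdorff space~$L$, its spectrum. The spectrum is compact
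exactly when the algebra is unital, and totally disconnected exactly
when the idempotents span a dense subspace. The latter property passes
to $c_0$-sums and to $\ell_\infty$-sums; for $\ell_\infty$-sums,
approximate all coordinates by functions with values in one finite
set. Homomorphisms between $C_0$-algebras are contractive and commute
with conjugation.

We use the standard properties of the Fredholm index, in particular
its invariance under compact perturbations, and two classical facts.
\begin{itemize}
\item[(F1)] The restriction to~$c_0$ of an operator
  $\ell_\infty\to c_0$ is compact. Indeed, the operator is weakly
  compact by Grothendieck's theorem~\cite{Gr}, and weakly compact
  operators on~$c_0$ are compact because $\ell_1$ has the Schur
  property.
\item[(F2)] $C(M)\oplus C([0,1])\cong C([0,1])$ for every compact
  metric space~$M$, by Miljutin's theorem (see~\cite{Se}).
\end{itemize}

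Let $\lambda$ be a regular uncountable cardinal. A \emph{club} is a
closed unbounded subset of~$\lambda$, and a set is \emph{stationary}
if it meets every club. For each map $h\colon\lambda\to\lambda$, the
non-zero limit ordinals $\alpha$ which are \emph{closed under}~$h$, in
the sense that $h(\beta)<\alpha$ for all $\beta<\alpha$, form a club.
By Fodor's lemma, a map~$r$ on a stationary set which satisfies
$r(\alpha)<\alpha$ is constant on a stationary subset. The set of
ordinals of cofinality~$\omega$ below~$\lambda$ can be split into
$\lambda$ disjoint stationary sets. For all of this, see
\cite[Chapter~8]{Je}.

For each ordinal~$\alpha$ of cofinality~$\omega$ that we consider, fix
a \emph{ladder}~$L_\alpha$, that is, a cofinal subset of~$\alpha$ of
order type~$\omega$ consisting of successor ordinals. Given a set
$S\subseteq\lambda$ of ordinals of cofinality~$\omega$, the
\emph{ladder space} $\Psi(S)$ consists of~$S$ and the successor
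ordinals below~$\lambda$. The successor ordinals are isolated, and the
basic neighbourhoods of $\alpha\in S$ are the sets $\{\alpha\}\cup L$,
where $L$ is cofinite in~$L_\alpha$. This space is Hausdorff, locally
compact and totally disconnected. Its compact subsets are countable
and meet~$S$ in finite sets, and its inclusion in $[0,\lambda)$ is
continuous for the order topology.

\section{An operator-valued Loy--Willis character}\label{seccharacter}
\noindent
A \emph{system} $\W=(W,(p_i)_{i\in\N})$ consists of a Banach space~$W$
which embeds isomorphically in~$\ell_\infty$ and a bounded sequence of
projections~$p_i$ on~$W$. A \emph{morphism} $\W\to\W'$ is an operator
$A\colon W\to W'$ such that $A(\ran p_i)\subseteq\ran p_i'$ for
each~$i$. It need not respect the kernels of the projections, so the
isomorphism class of a system depends only on their ranges. Direct
sums of systems are formed coordinatewise. We call $\W$
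\emph{multiplicative} if $W$ is a $C_0$-algebra and each $p_i$ is a
homomorphism.

In this section we associate a Banach space $X(\W)$ with each system
and show that $\W$ can be recovered from it. The twisting comes from
the next lemma, a variant of the coherent sequences produced by
Todorcevic's walks on ordinals~\cite{To}.

\begin{lemma}\label{coherent}
  There are maps $r_\beta\colon(0,\beta]\to[0,\omega_1)$, for
  $\beta<\omega_1$, such that:
  \begin{enumerate}
  \item $r_\beta(\alpha)<\alpha$ for each $\alpha\in(0,\beta];$
  \item the set $\{\alpha\in(\eta,\beta]:r_\beta(\alpha)\le\eta\}$ is
    finite for each $\eta<\omega_1;$
  \item for $\gamma<\beta$, the maps $r_\beta$ and $r_\gamma$ differ
    at only finitely many points of $(0,\gamma]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use recursion, starting with the empty map~$r_0$. Always put
  $r_\beta(\beta)=0$, and let $r_{\gamma+1}$ extend~$r_\gamma$. If
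  $\beta>0$ is a limit ordinal, choose $0=\beta_0<\beta_1<\cdots$ with
  supremum~$\beta$, and set
  \[ r_\beta(\alpha)=\max\{\beta_n,r_{\beta_{n+1}}(\alpha)\}\qquad
  (\beta_n<\alpha\le\beta_{n+1}). \]
  Then (i) is clear. The set in~(ii) meets $(\beta_n,\beta_{n+1}]$
  only if $\beta_n\le\eta<\beta$, and then in a finite set by the
  inductive hypothesis, so (ii) holds. By (ii) for $r_{\beta_{n+1}}$
  with $\eta=\beta_n$, the maps $r_\beta$ and $r_{\beta_{n+1}}$ differ
  at only finitely many points of $(\beta_n,\beta_{n+1}]$. Finitely
  many of these intervals cover $(0,\gamma]$, so (iii) follows from
  the inductive hypothesis.
\end{proof}

Fix disjoint stationary sets $S_0,S_1,S_2,\ldots$ of non-zero
countable limit ordinals. For $i\in\N$ and $\eta<\omega_1$, let
\[ Y_{i,\eta}=\{(i,\eta,\alpha):\alpha\in\Psi(S_i),\ \alpha>\eta\}, \]
topologized as a clopen subset of $\Psi(S_i)$. Form the topological
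sums
\[ Y_i=\bigsqcup_{\eta<\omega_1}Y_{i,\eta},\qquad
Y=\bigsqcup_{i\in\N}Y_i,\qquad \Omega=[0,\omega_1)\sqcup Y, \]
where $[0,\omega_1)$ has the order topology. The \emph{level} map
$\pi\colon\Omega\to[0,\omega_1)$, given by $\pi(\alpha)=\alpha$ and
$\pi(i,\eta,\alpha)=\alpha$, is continuous, and each set
$\Omega_\beta=\pi^{-1}([0,\beta])$ is countable and clopen. If
$\alpha\in S_0$, then $\alpha$ is the only point of level~$\alpha$. If
$\alpha\in S_i$ with $i\in\N$, then all other points of level~$\alpha$
lie in~$Y_i$. Every point whose level is a non-zero limit ordinal is a
limit of points of lower level.

For $\beta<\omega_1$, define
\[ F_\beta=\bigcup_{i\in\N}\ \bigcup_{\alpha\in S_i\cap[0,\beta]}
\bigl\{(i,r_\beta(\alpha),\xi):\xi\in L_\alpha\cup\{\alpha\},\
\xi>r_\beta(\alpha)\bigr\}\subseteq Y\cap\Omega_\beta. \]

\begin{lemma}\label{twist}
  \begin{enumerate}
  \item Each set $F_\beta$ is clopen, and
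    $(F_\beta\cap\Omega_\gamma)\sd F_\gamma$ is compact whenever
    $\gamma\le\beta$.
  \item Let $i\in\N$, let $S\subseteq S_i$ be stationary, and let
    $Q=Y\cap\pi^{-1}(S)$. There is no set $F\subseteq Q$ such that
    $(F\sd F_\beta)\cap Q\cap\Omega_\beta$ is finite for every
    $\beta<\omega_1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i). The sets whose union defines $F_\beta$ are compact and open. By
  Lemma~\ref{coherent}(ii), each $Y_{i,\eta}$ contains only finitely
  many of them, so $F_\beta$ is clopen. An index~$\alpha$ contributes
  to $(F_\beta\cap\Omega_\gamma)\sd F_\gamma$ only if
  $\alpha\le\gamma$ and $r_\beta(\alpha)\ne r_\gamma(\alpha)$, or if
  $r_\beta(\alpha)<\gamma<\alpha$. There are finitely many such
  indices, so this closed set lies in a compact one.

  (ii). Suppose that $F$ exists. For $\alpha\in S\cap[0,\beta]$, the
  only point of $F_\beta$ of level~$\alpha$ is
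  $(i,r_\beta(\alpha),\alpha)$. Hence the set of $\alpha\in S$ at
  which $F$ does not have exactly one point meets every $[0,\beta]$ in
  a finite set, and is therefore finite. For the remaining
  $\alpha\in S$, let $(i,r(\alpha),\alpha)$ be this point. Since
  $r(\alpha)<\alpha$, Fodor's lemma gives $\eta$ and~$\beta$ such that
  $r(\alpha)=\eta$ for infinitely many $\alpha\le\beta$. All but
  finitely many of them satisfy $r_\beta(\alpha)=r(\alpha)$, contrary
  to Lemma~\ref{coherent}(ii).
\end{proof}

Let $\W$ be a system. For $\beta<\omega_1$ and a continuous function
$f\colon[0,\omega_1)\to W$ which vanishes on $(\beta,\omega_1)$,
define a bounded continuous function $J_\beta f\colon\Omega\to W$ by
\[ (J_\beta f)(t)=\begin{cases}
  p_if(\pi(t))&\text{if}\ t\in F_\beta\cap Y_i\ \text{for some}\ i\in\N,\\
  f(\pi(t))&\text{otherwise.}\end{cases} \]
We let $X(\W)$ be the set of all functions
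\begin{equation}\label{defX}
  x=J_\beta f+g,
\end{equation}
where $\beta$ and~$f$ are as above and $g\in C_0(Y,W)$ is extended by
zero to~$\Omega$. We give it the supremum norm.

In~\eqref{defX}, $f$ is the restriction of~$x$ to $[0,\omega_1)$. By
Lemma~\ref{twist}(i), after a change of~$g$, the ordinal~$\beta$ may
be replaced by any countable ordinal beyond which $f$ vanishes.
Countably many elements can therefore be written using a
common~$\beta$, and it follows that $X(\W)$ is a Banach space. Each of
its elements vanishes outside some~$\Omega_\beta$. Multiplication by
$\mathbf{1}_{\Omega_\beta}$ defines a contractive projection~$P_\beta$
on $X(\W)$.

\begin{lemma}\label{functor}
  \begin{enumerate}
  \item $X(\W\oplus\W')=X(\W)\oplus X(\W')$.
  \item If $W$ is separable and non-zero, then $X(\W)$ has
    density~$\aleph_1$.
  \item If $\W$ is multiplicative, then $X(\W)$ is a $C_0$-algebra.
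    Its idempotents span a dense subspace if those of~$W$ do.
  \item Each morphism $A\colon\W\to\W'$ induces an operator
    $X(A)\colon X(\W)\to X(\W')$ with $(X(A)x)(\alpha)=Ax(\alpha)$ for
    $\alpha\in[0,\omega_1)$. This assignment preserves composition and
    identities, so isomorphic systems give isomorphic Banach spaces.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Clause~(i) is clear. The range of $P_\beta$ is the closed span of
  the functions $J_\beta(\mathbf{1}_{[0,\gamma]}w)$ and
  $\mathbf{1}_Vw$, where $w\in W$, $\gamma\le\beta$ and $V$ is a
  compact open subset of $Y\cap\Omega_\beta$. There are only countably
  many such sets~$V$, since $\Omega_\beta$ has a countable base. As
  $Y$ has uncountably many isolated points, (ii) follows. If $\W$ is
  multiplicative, then each $J_\beta$ preserves products and
  conjugation, while $C_0(Y,W)$ is an ideal in the algebra of bounded
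  continuous functions $\Omega\to W$. Moreover, the functions listed
  above are idempotent when $w$ is. This proves~(iii).

  For (iv), note that $A$ is triangular with respect to the
  decompositions given by $p_i$ and~$p_i'$, with diagonal
  $A_i=p_i'Ap_i+(I-p_i')A(I-p_i)$. Define $X(A)x$ on $[0,\omega_1)$ as
  in the statement, and on~$Y$ by
  \[ (X(A)x)(y)=Ax(\pi(y))+A_i\bigl(x(y)-x(\pi(y))\bigr)\qquad
  (y\in Y_i). \]
  Since $A_i(I-p_i)=(I-p_i')A$, we have $X(A)J_\beta f=J_\beta(Af)$.
  Also, $X(A)$ maps $C_0(Y,W)$ into $C_0(Y,W')$ and is bounded,
  because $\sup_i\|A_i\|<\infty$. Finally, $(BA)_i=B_iA_i$ for
  composable morphisms, and $I_i=I$.
\end{proof}

Call a set $\mathscr{T}\subseteq X(\W)$ \emph{thin} if
$P_\beta\mathscr{T}$ is countable for every $\beta<\omega_1$. The sum
and the difference of two thin sets are thin. We shall test operators
on the functions
\[ e_\beta(w)=J_\beta(\mathbf{1}_{[0,\beta]}w)\qquad
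(\beta<\omega_1,\ w\in W). \]

\begin{lemma}\label{rows}
  \begin{enumerate}
  \item Every operator $R$ from $X(\W)$ to a space which embeds
    in~$\ell_\infty$ satisfies $R=RP_\gamma$ for some
    $\gamma<\omega_1$.
  \item Let $T\colon X(\W)\to X(\W')$ be an operator. For each
    $\beta<\omega_1$, there is $\gamma<\omega_1$ such that
    $P_\beta T=P_\beta TP_\gamma$. In particular, $T$ maps thin sets
    to thin sets.
  \item The set $\{e_\beta(w):\beta<\omega_1\}$ is thin for each
    $w\in W$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i). Countably many functionals separate the points of the codomain,
  so we may suppose that $R$ is a functional. If $R\ne RP_\gamma$ for
  all~$\gamma$, we can recursively choose uncountably many disjointly
  supported unit vectors~$x$ with $Rx>0$. For some $\epsilon>0$,
  infinitely many of them satisfy $Rx>\epsilon$. This is impossible,
  as their finite sums have norm one.

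  (ii). The range of $P_\beta T$ lies in
  $\ell_\infty(\Omega_\beta,W')$, which embeds in~$\ell_\infty$, so
  (i) applies.

  (iii). For $\beta\ge\gamma$, the function $P_\gamma e_\beta(w)$ is
  determined by $F_\beta\cap\Omega_\gamma$. By Lemma~\ref{twist}(i),
  this set differs from $F_\gamma$ by one of the countably many
  compact open subsets of~$\Omega_\gamma$.
\end{proof}

The next lemma is our form of the diagonalization in
\cite[Section~3]{KL}.

\begin{lemma}\label{diagonal}
  Let $T\colon X(\W)\to X(\W')$ be an operator, and let
  $\mathscr{T}\subseteq X(\W)$ be thin. There is a club $C$ such that,
  whenever $\alpha\in C$ and $x\in\mathscr{T}$ vanishes on
  $\pi^{-1}(\alpha)$, the function $Tx$ also vanishes on
  $\pi^{-1}(\alpha)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{rows}(ii) and the countability of
  $P_\beta\mathscr{T}$, we can choose for each $\beta<\omega_1$ an
  ordinal $h(\beta)<\omega_1$ such that
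  \begin{equation}\label{closing}
    P_\beta T=P_\beta TP_{h(\beta)}\qquad\text{and}\qquad
    TP_\beta x=P_{h(\beta)}TP_\beta x\quad(x\in\mathscr{T}).
  \end{equation}
  Let $C$ be the club of non-zero limit ordinals closed under~$h$, and
  let $\alpha$ and~$x$ be as in the statement. By the first identity
  in~\eqref{closing}, $T(I-P_\alpha)x$ vanishes at all levels
  below~$\alpha$. By continuity, it vanishes at level~$\alpha$.

  Write $x=J_\gamma f+g$ as in~\eqref{defX}. Then $f(\alpha)=0$, so
  $g$ vanishes at level~$\alpha$. For $\epsilon>0$, the set
  $\{y\in Y\cap\Omega_\alpha:\|g(y)\|\ge\epsilon\}$ is compact, so its
  image under~$\pi$ is a compact subset of $[0,\alpha)$. Together with
  the continuity of~$f$, this shows that $P_\beta x\to P_\alpha x$ in
  norm as $\beta\uparrow\alpha$. The second identity
  in~\eqref{closing} now implies that $TP_\alpha x$ vanishes at
  level~$\alpha$ as well.
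\end{proof}

\begin{theorem}\label{character}
  For all systems $\W$ and~$\W'$, there is a bounded linear map
  \[ \Lambda\colon\B(X(\W),X(\W'))\to\B(W,W'), \]
  and these maps have the following properties:
  \begin{enumerate}
  \item $\Lambda(X(A))=A$ for each morphism~$A;$
  \item $\Lambda(T)=0$ if $T$ factors through a closed subspace
    of~$\ell_\infty;$
  \item $\Lambda(T'T)=\Lambda(T')\Lambda(T)$ for composable operators
    $T$ and~$T';$
  \item $\Lambda(T)$ is a morphism $\W\to\W'$ for each~$T$.
  \end{enumerate}
  In particular, $X(\W)\cong X(\W')$ if and only if the systems $\W$
  and~$\W'$ are isomorphic.
\end{theorem}
\begin{proof}
  Fix $T$ and $w\in W$. Let $C$ be the club given by
  Lemma~\ref{diagonal} for the thin set of all differences
  $e_\beta(w)-e_\alpha(w)$. For $\beta\ge\alpha$, such a difference
  vanishes at level~$\alpha$ if $\alpha\in S_0$, and also if
  $\alpha\in S_i$ for some $i\in\N$ with $p_iw=w$. In either case,
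  provided that $\alpha\in C$, we have
  \begin{equation}\label{stable}
    (Te_\beta(w))(t)=(Te_\alpha(w))(t)\qquad
    (\beta\ge\alpha,\ t\in\pi^{-1}(\alpha)).
  \end{equation}

  Put $u(\alpha)=(Te_\alpha(w))(\alpha)$ for $\alpha\in C\cap S_0$.
  By~\eqref{stable}, $u$ agrees on $C\cap S_0\cap[0,\alpha]$ with the
  continuous function $Te_\alpha(w)$. Hence, for $n\in\N$ and
  $\alpha\in C\cap S_0$, there is $\eta<\alpha$ such that $u$ has
  oscillation at most $1/n$ on $C\cap S_0\cap(\eta,\alpha]$. By
  Fodor's lemma, a single ordinal~$\eta_n$ works for unboundedly
  many~$\alpha$. Thus $u$ is constant beyond $\sup_n\eta_n$, and we
  define $\Lambda(T)w$ to be its value there. After removing an
  initial segment from~$C$, we have
  \begin{equation}\label{defLambda}
    (Te_\beta(w))(\alpha)=\Lambda(T)w\qquad
    (\alpha\in C\cap S_0,\ \beta\ge\alpha).
  \end{equation}
  Finitely many clubs always have a common point in~$S_0$. Therefore
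  $\Lambda(T)w$ does not depend on the choice of~$C$ and is linear in
  both $T$ and~$w$. Its norm is at most
  $\|T\|\,\|w\|\max\{1,\sup_i\|p_i\|\}$.

  (i). This is immediate from~\eqref{defLambda}.

  (ii). By Lemma~\ref{rows}(i), $T=TP_\gamma$ for some~$\gamma$. The
  set $\{Te_\beta(w):\beta<\omega_1\}$ is then countable, so its
  members vanish at all sufficiently high levels.

  (iii). Let $w'=\Lambda(T)w$. The functions
  $Te_\alpha(w)-e_\alpha(w')$, for $\alpha<\omega_1$, form a thin set
  by Lemma~\ref{rows}. For $\alpha\in C\cap S_0$, the function with
  index~$\alpha$ vanishes on $\pi^{-1}(\alpha)=\{\alpha\}$. Applying
  Lemma~\ref{diagonal} to~$T'$, we obtain
  \[ (T'Te_\alpha(w))(\alpha)=(T'e_\alpha(w'))(\alpha) \]
  for all $\alpha$ in the intersection of $S_0$ with a club. Hence
  $\Lambda(T'T)w=\Lambda(T')w'$.

  (iv). Suppose that $p_iw=w$, but that $w'=\Lambda(T)w$ satisfies
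  $\epsilon=\|w'-p_i'w'\|>0$. Let $S$ be the set of
  $\alpha\in C\cap S_i$ which are limit points of $C\cap S_0$. It is
  stationary, and by~\eqref{defLambda} and continuity,
  \begin{equation}\label{spine}
    (Te_\beta(w))(\alpha)=w'\qquad(\alpha\in S,\ \beta\ge\alpha).
  \end{equation}
  Let $Q=Y\cap\pi^{-1}(S)\subseteq Y_i$, define
  $v(y)=(Te_{\pi(y)}(w))(y)$ for $y\in Q$, and set
  \[ F=\{y\in Q:\|v(y)-p_i'w'\|<\epsilon/2\}. \]
  Given $\beta<\omega_1$, write $P_\beta Te_\beta(w)=J_\beta f+g$ as
  in~\eqref{defX}. By \eqref{stable} and~\eqref{spine},
  \[ v(y)-g(y)=\begin{cases}p_i'w'&\text{if}\ y\in F_\beta,\\
    w'&\text{if}\ y\notin F_\beta\end{cases}\qquad
  (y\in Q\cap\Omega_\beta). \]
  Compact subsets of~$Y$ meet~$Q$ in finite sets, so
  $\|g(y)\|<\epsilon/2$ for all but finitely many $y\in Q$. It follows
  that $(F\sd F_\beta)\cap Q\cap\Omega_\beta$ is finite. As $\beta$
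  was arbitrary, this contradicts Lemma~\ref{twist}(ii).
\end{proof}

\section{Abelian groups: the proof of
  Theorem~\ref{groupthm}}\label{secgroups}
\noindent
We first encode the elements of a countable abelian group~$G$ by
families of subalgebras of~$\ell_\infty$. The use of asymptotically
symmetric functions goes back to Hanf~\cite{Ha} and also appears
in~\cite{Ko}. Divisibility of Fredholm indices serves as an
obstruction to isomorphism in~\cite{GM}.

Let $R=\{\rho\in G^3:\rho_1+\rho_2+\rho_3=0\}$. A \emph{labelling} is
a map $s=(s_1,s_2,s_3)\colon\Gamma\to G^3$ on a countable set~$\Gamma$
which takes each value in~$R$ infinitely often, and whose
\emph{exceptional set} $s^{-1}(G^3\setminus R)$ is finite. Its
\emph{total} is
\[ \tau(s)=\sum_{\gamma\in\Gamma}
\bigl(s_1(\gamma)+s_2(\gamma)+s_3(\gamma)\bigr)\in G, \]
a sum with finitely many non-zero terms. Every element of~$G$ is a
total, and the disjoint union of two labellings satisfies
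$\tau(s\sqcup s')=\tau(s)+\tau(s')$.

Let $D=\Gamma\times\{1,2,3\}$, and give the point $(\gamma,j)$ the
label $s_j(\gamma)$. In $H=\ell_\infty(D)=\ell_\infty(\Gamma)^3$,
consider the $C_0$-subalgebras
\begin{align*}
  H_{\mathrm{sym}}&=\{x\in H:x_1-x_2,\ x_1-x_3\in c_0(\Gamma)\},\\
  H_j&=\{x\in H:x_k\in c_0(\Gamma)\ \text{for}\ k\ne j\}&&(j=1,2,3),\\
  H_g&=\{x\in H:x\ \text{vanishes at all points not labelled}\ g\}
  &&(g\in G).
\end{align*}
We regard them as a family $(H_\nu)_{\nu\in N}$, where
$N=\{\mathrm{sym}\}\sqcup\{1,2,3\}\sqcup G$. All except
$H_{\mathrm{sym}}$ are ideals of~$H$. Primes will indicate the
corresponding objects for a second labelling~$s'$.

\begin{lemma}\label{index}
  For labellings $s$ and~$s'$, the following are equivalent:
  \begin{itemize}
  \item[{\normalfont(a)}] $\tau(s)=\tau(s');$
  \item[{\normalfont(b)}] some bijection $D\to D'$ carries $H_\nu$
    onto $H_\nu'$ for every $\nu\in N;$
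  \item[{\normalfont(c)}] some Banach-space isomorphism
    $A\colon H\to H'$ maps $H_\nu$ onto $H_\nu'$ for every $\nu\in N$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (a)$\Rightarrow$(b). For finite multisets in~$G$, write
  $\mu\sim\mu'$ if they become equal after finitely many triples with
  sum zero are adjoined to each. This is an equivalence relation
  compatible with addition of multisets. The identity
  \[ \{g,h\}+\{g+h,-g-h,0\}=\{g+h,0\}+\{g,h,-g-h\} \]
  shows that $\{g,h\}\sim\{g+h,0\}$. Hence a multiset whose size is
  divisible by three and whose sum is~$g$ is equivalent to
  $\{g,0,0\}$. By~(a), we can therefore enlarge the exceptional sets
  to finite sets $\Phi\subseteq\Gamma$ and $\Phi'\subseteq\Gamma'$ for
  which there is a label-preserving bijection
  $\Phi\times\{1,2,3\}\to\Phi'\times\{1,2,3\}$. There is also a
  bijection $\theta\colon\Gamma\setminus\Phi\to\Gamma'\setminus\Phi'$
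  with $s'\circ\theta=s$. Extending the first bijection by
  $(\gamma,j)\mapsto(\theta(\gamma),j)$ gives~(b).

  (b)$\Rightarrow$(c) is trivial.

  (c)$\Rightarrow$(a). Identify the complements of both exceptional
  sets with $\Gamma_0=R\times\N$, in such a way that $s$ and~$s'$ are
  given there by $(\rho,n)\mapsto\rho$. Since $c_0(D)=H_1\cap H_2$,
  the operator~$A$ maps $c_0(D)$ onto $c_0(D')$. Let
  $B=(B_{jk})_{j,k=1}^3$ be its compression to $c_0(\Gamma_0)^3$,
  obtained by extending by zero, applying~$A$ and restricting. Then
  $B$ is a Fredholm operator, and it leaves each subspace
  $H_g\cap c_0(\Gamma_0)^3$ invariant.

  The same formula extends each $B_{jk}$ to $\ell_\infty(\Gamma_0)$.
  For $j\ne k$, this extension takes values in $c_0(\Gamma_0)$,
  because $AH_k=H_k'$. Applying~$A$ to the elements $(x,x,x)$ of
  $H_{\mathrm{sym}}$, we see that the same is then true of
  $B_{jj}-B_{11}$. By~(F1), all these operators are compact on
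  $c_0(\Gamma_0)$.

  For an operator $T$ on $c_0(\Gamma_0)$, let $\mathbb{E}_jT$ be its
  block-diagonal part with respect to the partition of~$\Gamma_0$ into
  the fibres of~$s_j$. The map $\mathbb{E}_j$ is contractive and
  preserves finitely supported matrices, so it preserves compactness.
  The invariance noted above gives $\mathbb{E}_jB_{jj}=B_{jj}$, so
  $B_{11}-\mathbb{E}_jB_{11}$ is compact for each~$j$. Hence
  $V=\mathbb{E}_1\mathbb{E}_2\mathbb{E}_3B_{11}$ is a compact
  perturbation of~$B_{11}$, and $V\oplus V\oplus V$ is a compact
  perturbation of~$B$. In particular, $V$ is Fredholm. It is the
  direct sum of operators $V_\rho$ on $c_0(\{\rho\}\times\N)$, for
  $\rho\in R$. Each $V_\rho$ is therefore Fredholm, and its
  index~$n_\rho$ is zero for all but finitely many~$\rho$.

  Let $m(g)$ and $m'(g)$ be the numbers of points labelled~$g$ outside
  $\Gamma_0\times\{1,2,3\}$ in $D$ and~$D'$, respectively. Since $A$
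  maps $H_g\cap c_0(D)$ onto $H_g'\cap c_0(D')$, the restriction
  of~$B$ to $H_g\cap c_0(\Gamma_0)^3$ has index $m'(g)-m(g)$.
  Comparison with the restriction of $V\oplus V\oplus V$ gives
  \[ m'(g)-m(g)=\sum_{\rho\in R}n_\rho\,|\{j:\rho_j=g\}|\qquad
  (g\in G). \]
  Multiplying by~$g$ and summing over~$G$, we conclude that
  \[ \tau(s')-\tau(s)=\sum_{\rho\in R}n_\rho(\rho_1+\rho_2+\rho_3)=0.
  \qedhere \]
\end{proof}

\begin{lemma}\label{countable}
  Theorem~{\normalfont\ref{groupthm}} holds when $G$ is countable.
\end{lemma}
\begin{proof}
  Given a labelling~$s$, let $W$ be the $c_0$-sum of $H$ and all the
  algebras~$H_\nu$. Denote the coordinate embeddings by
  $\iota\colon H\to W$ and $\iota_\nu\colon H_\nu\to W$. For
  $w=(x,(x_\nu)_{\nu\in N})\in W$, set
  \[ qw=\iota x,\qquad q_\nu w=\iota_\nu x_\nu,\qquad
  \bar q_\nu w=\iota x_\nu+\iota_\nu x_\nu\qquad(\nu\in N). \]
  These maps are idempotent homomorphisms, and
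  \begin{equation}\label{recover}
    \ran q=\iota H,\qquad
    \ran q\cap(\ran q_\nu+\ran\bar q_\nu)=\iota H_\nu.
  \end{equation}
  List them as a sequence, in an order independent of~$s$ and with
  repetitions if necessary. This gives a multiplicative system~$\W_s$.

  Regard $X(\W_s)$ as an algebra of scalar-valued functions on
  $\Omega\times(\{*\}\sqcup N)\times D$. Regard $H_{\mathrm{sym}}$ as
  an algebra of functions on the same set which depend only on the
  last variable. Multiplication by $h\in H_{\mathrm{sym}}$ preserves
  $W$ and commutes with all the projections, so it preserves
  $X(\W_s)$. Moreover, $\|h\|\le\|x+h\|$ for $x\in X(\W_s)$, because
  $x$ vanishes at high levels. Therefore
  \[ \mathscr{A}_s=X(\W_s)+H_{\mathrm{sym}} \]
  is a unital $C_0$-algebra, and this sum is a topological direct sum.
  The idempotents of $\mathscr{A}_s$ span a dense subspace by
  Lemma~\ref{functor}(iii), since this holds for $H$ and each~$H_\nu$.
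  The algebra $\mathscr{A}_s$ contains a copy of~$\ell_\infty$, and it
  has cardinality~$\mathfrak{c}$ because $|W|=\mathfrak{c}$ and each
  $\Omega_\beta$ is countable. Its spectrum is thus a totally
  disconnected compact space of weight~$\mathfrak{c}$.

  By (a)$\Rightarrow$(b) of Lemma~\ref{index}, this spectrum depends
  up to homeomorphism only on $g=\tau(s)$, and we denote it by~$K_g$.
  Each algebra $H_\nu$ associated with $s\sqcup s'$ is the direct sum
  of those associated with $s$ and~$s'$. Hence
  $\mathscr{A}_{s\sqcup s'}=\mathscr{A}_s\oplus\mathscr{A}_{s'}$,
  which proves Theorem~\ref{groupthm}(i).

  Now suppose that $\mathscr{A}_s\cong\mathscr{A}_{s'}$ as Banach
  spaces. Let $T\colon X(\W_s)\to X(\W_{s'})$ and
  $T'\colon X(\W_{s'})\to X(\W_s)$ be the corners of an isomorphism
  and of its inverse. Then $I-T'T$ factors through
  $H_{\mathrm{sym}}'$, and $I-TT'$ factors through $H_{\mathrm{sym}}$.
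  By Theorem~\ref{character}, $\Lambda(T)$ and $\Lambda(T')$ are
  mutually inverse morphisms. In view of~\eqref{recover}, $\Lambda(T)$
  restricts to an isomorphism as in Lemma~\ref{index}(c), so
  $\tau(s)=\tau(s')$.
\end{proof}

To treat larger groups, we need to combine many compact spaces into
one without losing track of the individual Banach spaces. We use a
vector-valued form of the argument by which Korpalski, Koszmider and
Marciszewski \cite[Section~3]{KKM} distinguish the spaces of
continuous functions on ladder spaces.

\begin{lemma}\label{gluing}
  Let $\Xi$ be an infinite set. With each family
  $\mathbf{K}=(K_\xi)_{\xi\in\Xi}$ of totally disconnected compact
  spaces of weight~$\mathfrak{c}$ one can associate a totally
  disconnected compact space $\widehat{\mathbf{K}}$, depending only on
  the homeomorphism types of the spaces~$K_\xi$, such that:
  \begin{enumerate}
  \item the space associated with $(K_\xi\sqcup K_\xi')_{\xi\in\Xi}$
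    is homeomorphic to
    $\widehat{\mathbf{K}}\sqcup\widehat{\mathbf{K}'};$
  \item if $C(\widehat{\mathbf{K}})\cong C(\widehat{\mathbf{K}'})$,
    then $C(K_\xi)\cong C(K_\xi')$ for every $\xi\in\Xi$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\lambda=(2^{|\Xi|})^+$, and fix disjoint stationary sets
  $\Sigma_\xi\subseteq\lambda$, for $\xi\in\Xi$, of ordinals of
  cofinality~$\omega$. Put
  \[ Z=\Bigl(\bigoplus_{\xi\in\Xi}
  C_0\bigl(\Psi(\Sigma_\xi),C(K_\xi)\bigr)\Bigr)_{c_0}
  \qquad\text{and}\qquad
  M=\Bigl(\bigoplus_{\xi\in\Xi}C(K_\xi)\Bigr)_{\ell_\infty}, \]
  and regard the $\xi^{\text{th}}$ coordinate of an element of~$M$ as
  a constant function on $\Psi(\Sigma_\xi)$. Elements of~$Z$ have
  countable supports in $\bigsqcup_\xi\Psi(\Sigma_\xi)$, so they
  vanish at all large ordinals. As in the previous proof,
  $\mathscr{A}=Z+M$ is a topological direct sum and a unital
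  $C_0$-algebra whose idempotents span a dense subspace. Let
  $\widehat{\mathbf{K}}$ be its spectrum. Then (i) is clear.

  For $\beta<\lambda$, define a projection on~$\mathscr{A}$ by
  $Q_\beta(z+m)=\mathbf{1}_{[0,\beta]}z+m$. The ranges of these
  projections increase, cover~$\mathscr{A}$, and have cardinality at
  most $2^{|\Xi|}<\lambda$. The proof of Lemma~\ref{rows}(i) shows
  that each functional $\varphi$ on~$\mathscr{A}$ satisfies
  $\varphi=\varphi Q_\beta$ for some $\beta<\lambda$. Let
  $T\colon\mathscr{A}\to\mathscr{A}'$ be an isomorphism. Fewer than
  $\lambda$ functionals separate the points of $Q_\beta\mathscr{A}'$,
  so the regularity of~$\lambda$ gives a map
  $h\colon\lambda\to\lambda$ such that
  \[ Q_\beta T=Q_\beta TQ_{h(\beta)}\qquad\text{and}\qquad
  TQ_\beta=Q_{h(\beta)}TQ_\beta\qquad(\beta<\lambda). \]
  We may arrange that the same identities hold for~$T^{-1}$.

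  Given $\xi\in\Xi$, choose $\alpha\in\Sigma_\xi$ closed under~$h$.
  Consider the surjection $\epsilon\colon\mathscr{A}\to C(K_\xi)$
  given by $\epsilon(z+m)=z_\xi(\alpha)$, and its
  counterpart~$\epsilon'$ on~$\mathscr{A}'$. Let $x\in\ker\epsilon$.
  Since $\alpha$ belongs to none of the other ladder spaces, the
  compactness argument in Lemma~\ref{diagonal} shows that
  $Q_\beta x\to Q_\alpha x$ as $\beta\uparrow\alpha$. As
  $\epsilon'TQ_\beta=0$ for $\beta<\alpha$, we get
  $\epsilon'TQ_\alpha x=0$. Also $Q_\beta T(I-Q_\alpha)x=0$ for all
  $\beta<\alpha$, so $\epsilon'T(I-Q_\alpha)x=0$ by continuity along
  the ladder~$L_\alpha$. Thus $T(\ker\epsilon)\subseteq\ker\epsilon'$,
  and equality holds by symmetry. Passing to quotients, we obtain
  $C(K_\xi)\cong C(K_\xi')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groupthm}]
  The countable case is Lemma~\ref{countable}. Let
  $(K_t)_{t\in\mathbb{Q}/\mathbb{Z}}$ be the family which it provides
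  for $\mathbb{Q}/\mathbb{Z}$. The homomorphisms into
  $\mathbb{Q}/\mathbb{Z}$ separate the points of any abelian
  group~$G$, so we may suppose that $G$ is a subgroup of
  $(\mathbb{Q}/\mathbb{Z})^\Xi$ for some infinite set~$\Xi$. Assign to
  $g=(g_\xi)\in G$ the space which Lemma~\ref{gluing} associates with
  $(K_{g_\xi})_{\xi\in\Xi}$. The two clauses of that lemma give the
  two clauses of the theorem.
\end{proof}

\section{Separable Banach spaces: the proof of
  Theorem~\ref{transferthm}}\label{sectransfer}
\noindent
In this section the scalars are real, and $\CC=C([0,1])$. We shall
express each separable Banach space as the kernel of a combination of
three homomorphisms, and then show that this expression is unique up
to stabilization.

For a separable Banach space~$E$, let $B_{E^*}$ be the closed unit
ball of~$E^*$ with the weak$^*$ topology, and let
$M_E=\{(x,y)\in B_{E^*}\times B_{E^*}:x+y\in B_{E^*}\}$. Both spaces
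are compact and metrizable. Define
\[ \delta_E\colon C(B_{E^*})\to C(M_E),\qquad
(\delta_Ef)(x,y)=f(x)+f(y)-f(x+y). \]
A \emph{multiple} of an operator~$\delta$ is an operator of the form
$R\delta$. For a continuous map~$\theta$, we write $C_\theta$ for the
operator $f\mapsto f\circ\theta$.

\begin{lemma}\label{relations}
  Let $\theta_1,\ldots,\theta_k$ be continuous maps from a compact
  space~$M$ to $B_{E^*}$, and let $n_1,\ldots,n_k$ be integers such
  that $\sum_jn_j\theta_j=0$. Then $\sum_jn_jC_{\theta_j}$ is a
  multiple of~$\delta_E$. Moreover, $\ker\delta_E$ is the canonical
  copy of~$E$ in $C(B_{E^*})$.
\end{lemma}
\begin{proof}
  Write $\equiv$ for equality modulo multiples of~$\delta_E$. If
  $\theta$, $\theta'$ and $\theta+\theta'$ all map into $B_{E^*}$,
  then
  \[ C_\theta+C_{\theta'}-C_{\theta+\theta'}
  =C_{(\theta,\theta')}\delta_E\equiv0. \]
  Hence $C_0\equiv0$, $C_{-\theta}\equiv-C_\theta$ and
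  $C_\theta\equiv nC_{\theta/n}$ for $n\in\N$. After changing signs
  and repeating maps, we may suppose that every $n_j$ equals~$1$. All
  partial sums of $\sum_j\theta_j/k$ map into $B_{E^*}$, so
  $\sum_jC_{\theta_j}\equiv k\sum_jC_{\theta_j/k}\equiv kC_0\equiv0$.

  Clearly $E\subseteq\ker\delta_E$. Conversely, the case where $M$ is
  a point shows that each $f\in\ker\delta_E$ extends to an additive
  map $E^*\to\mathbb{R}$. This map is bounded on $B_{E^*}$, hence
  linear. It is weak$^*$-continuous on $B_{E^*}$, so it belongs to~$E$
  by the Banach--Dieudonn\'e theorem.
\end{proof}

Call operators $\delta\colon U\to Z$ and $\delta'\colon U'\to Z'$
\emph{equivalent} if $\delta'A=B\delta$ for some isomorphisms
$A\colon U\to U'$ and $B\colon Z\to Z'$. The \emph{stabilization}
of~$\delta$ is
\[ \delta^\sharp\colon U\oplus\CC\to Z\oplus\CC\oplus\CC,\qquad
(u,v)\mapsto(\delta u,v,0). \]
The next lemma adapts Fitting's classical comparison of two
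presentations of a module~\cite{Fi}.

\begin{lemma}\label{fitting}
  Let $\delta\colon U\to Z$ and $\delta'\colon U'\to Z'$ be operators
  between separable $C(K)$-spaces. Suppose that $A\colon U\to U'$ and
  $A'\colon U'\to U$ are operators such that $\delta'A$ and $I-A'A$
  are multiples of~$\delta$, while $\delta A'$ and $I-AA'$ are
  multiples of~$\delta'$. Then $\delta^\sharp$ and $(\delta')^\sharp$
  are equivalent.
\end{lemma}
\begin{proof}
  The operator
  \[ \Theta\colon U\oplus U'\to U'\oplus U,\qquad
  (u,v)\mapsto\bigl(Au+v,\ (I-A'A)u-A'v\bigr), \]
  is invertible, and its inverse is given by the same formula with $A$
  and~$A'$ interchanged. Let $d=\delta\oplus I_{U'}$ and
  $d'=\delta'\oplus I_U$, with codomains $V=Z\oplus U'$ and
  $V'=Z'\oplus U$. By the hypotheses, $d'\Theta=Rd$ and
  $d\,\Theta^{-1}=R'd'$ for some operators $R$ and~$R'$. The
  automorphism $(y,y')\mapsto(y,y'+Ry)$ of $V\oplus V'$, followed by
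  the automorphism $(y,y')\mapsto(y-R'y',y')$, takes $(dx,0)$ to
  $(0,d'\Theta x)$. Writing $0_V$ for the operator $\{0\}\to V$, we
  deduce that $\delta\oplus I_{U'}\oplus0_{V'}$ is equivalent to
  $\delta'\oplus I_U\oplus0_V$. Now take the direct sum of each with
  $I_\CC\oplus0_\CC$, and use~(F2).
\end{proof}

Given an operator $T\colon E\to F$ and a positive integer $n\ge\|T\|$,
put
\[ \widetilde T=nC_{T^*/n}\colon C(B_{E^*})\to C(B_{F^*}). \]
This operator extends~$T$, and
\begin{equation}\label{lift}
  \delta_F\widetilde T=nC_{(T^*/n)\times(T^*/n)}\,\delta_E.
\end{equation}

\begin{lemma}\label{additive}
  Suppose that $E\cong F_1\oplus\cdots\oplus F_k$, where $k\in\N$.
  Then $\delta_E^\sharp$ is equivalent to
  $\delta_{F_1}^\sharp\oplus\cdots\oplus\delta_{F_k}^\sharp$.
\end{lemma}
\begin{proof}
  Choose operators $Q_j\colon E\to F_j$ and $T_j\colon F_j\to E$ with
  $\sum_jT_jQ_j=I$, $Q_jT_j=I$ and $Q_iT_j=0$ for $i\ne j$. Fix
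  $n\in\N$ which dominates their norms. Let
  $\delta'=\bigoplus_j\delta_{F_j}$, and define
  $Af=(\widetilde Q_jf)_j$ and $A'(f_j)_j=\sum_j\widetilde T_jf_j$.
  By~\eqref{lift}, $\delta'A$ is a multiple of~$\delta_E$, and
  $\delta_EA'$ is a multiple of~$\delta'$. By Lemma~\ref{relations},
  \[ I-A'A=C_{\mathrm{id}}-\sum_{j=1}^kn^2C_{(T_jQ_j)^*/n^2} \]
  is a multiple of~$\delta_E$. The $(i,j)$-entry of $I-AA'$ is
  $C_{\mathrm{id}}-n^2C_{\mathrm{id}/n^2}$ if $i=j$ and $-n^2C_0$
  otherwise, so it is a multiple of $\delta_{F_j}$ by the same lemma.
  Hence $I-AA'$ is a multiple of~$\delta'$. Lemma~\ref{fitting} shows
  that $\delta_E^\sharp$ is equivalent to $(\delta')^\sharp$, and the
  latter is equivalent to $\bigoplus_j\delta_{F_j}^\sharp$ because
  $\CC^k\cong\CC$.
\end{proof}

All remaining systems have $p_i=0$ for $i>3$. For an operator
$\delta\colon U\to Z$ between separable spaces, let $\W(\delta)$ be
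the system on $U\oplus Z\oplus U$ given by
\[ p_1(u,z,v)=(u,\delta u,u),\qquad p_2(u,z,v)=(u,0,0),\qquad
p_3(u,z,v)=(0,0,v). \]
This construction respects direct sums. If $\delta'A=B\delta$, then
$A\oplus B\oplus A$ is a morphism $\W(\delta)\to\W(\delta')$, so
equivalent operators give isomorphic systems. Let $\mathbf{N}$ be the
system on~$\CC$ with $p_1=p_2=0$ and $p_3=I$, and define
\[ \W_E=\W(\delta_E^\sharp)\oplus\mathbf{N}. \]
In this system, Lemma~\ref{relations} gives the identification
\begin{equation}\label{recoverE}
  \ran p_2\cap(\ran p_1+\ran p_3)=\ker\delta_E^\sharp=E.
\end{equation}

\begin{lemma}\label{multiplicative}
  The system $\W_E$ is isomorphic to a multiplicative system.
\end{lemma}
\begin{proof}
  Write $\delta_E=a_0+b_0-c_0'$, where $a_0$, $b_0$ and~$c_0'$ are the
  composition operators of the maps which send $(x,y)$ to $x$, $y$ and
  $x+y$, respectively. Their stabilizations $a,b,c\colon U\to Z$ are
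  homomorphisms from $U=C(B_{E^*})\oplus\CC$ to
  $Z=C(M_E)\oplus\CC\oplus\CC$, and $\delta_E^\sharp=a+b-c$. The
  operator~$b$ has the left inverse
  $\sigma\colon(g,v,v')\mapsto(g(0,\cdot),v)$. We have
  $\ker\sigma\cong Z_0\oplus\CC$, where $Z_0$ is a space with
  $Z_0\oplus C(B_{E^*})\cong C(M_E)$. Hence, by~(F2),
  \[ \ker\sigma\cong Z_0\oplus C(B_{E^*})\oplus\CC\cong
  C(M_E)\oplus\CC\cong\CC. \]

  Define a multiplicative system on $U\oplus Z\oplus Z$ by
  \[ p_1(u,y,z)=(u,cu,bu),\qquad p_2(u,y,z)=(u,au,0),\qquad
  p_3(u,y,z)=(0,z,z). \]
  The map
  \[ (u,y,z)\mapsto(u,\ au-y+z,\ \sigma z,\ z-b\sigma z) \]
  is an isomorphism onto $U\oplus Z\oplus U\oplus\ker\sigma$. It takes
  the ranges of the three projections onto
  \[ \{(u,\delta_E^\sharp u,u,0):u\in U\},\qquad
  U\oplus0\oplus0\oplus0\qquad\text{and}\qquad
  0\oplus0\oplus U\oplus\ker\sigma. \]
  Once $\ker\sigma$ is identified with~$\CC$, these are the
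  corresponding ranges in~$\W_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transferthm}]
  By Lemmas \ref{multiplicative} and~\ref{functor}, $X(\W_E)$ is
  isomorphic to a $C_0$-algebra of density~$\aleph_1$. Let $K_E$ be
  the one-point compactification of its spectrum. Then $K_E$ has
  weight~$\aleph_1$, and $C(K_E)\cong X(\W_E)\oplus\mathbb{R}$. The
  functions in $X(\mathbf{N})$ supported at a fixed isolated point
  of~$Y$ form a complemented copy of~$\CC$ in $X(\W_E)$. Since
  $\CC\oplus\mathbb{R}\cong\CC$, it follows that
  $C(K_E)\cong X(\W_E)$. We fix such an isomorphism for each~$E$.

  Suppose that $E\cong F_1\oplus\cdots\oplus F_k$. As
  $\mathbf{N}\oplus\mathbf{N}$ is isomorphic to~$\mathbf{N}$,
  Lemma~\ref{additive} shows that $\W_E$ is isomorphic to
  $\bigoplus_j\W_{F_j}$. Hence $C(K_E)\cong\bigoplus_jC(K_{F_j})$ by
  Lemma~\ref{functor}. The cases $k=1$ and $k=2$ give~(i) and the `if'
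  parts of (ii) and~(iii).

  Let $T\colon X(\W_E)\to X(\W_F)$ be an operator. By
  Theorem~\ref{character}(iv) and~\eqref{recoverE}, $\Lambda(T)$ maps
  $E$ into~$F$. The assignment $T\mapsto\Lambda(T)|_E$ is bounded and
  linear, and it preserves composition and identities. This gives the
  `only if' parts of (ii) and~(iii). Finally, \eqref{lift} shows that
  each operator $E\to F$ extends to a morphism $A\colon\W_E\to\W_F$.
  Since $\Lambda(X(A))=A$, the assignment is surjective, which
  proves~(iv).
\end{proof}

\begin{remark}
  A non-empty compact space~$K$ which is homeomorphic to
  $K\sqcup K\sqcup K$ cannot be scattered, because the last non-empty
  Cantor--Bendixson derivative of a scattered compact space is finite.
  Our results do not decide whether there is a scattered compact
  space~$K$ such that $C(K)$ is isomorphic to its cube but not to its
  square. They also leave open whether, in ZFC, the homeomorphism in
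  Theorem~\ref{cubethm} can be achieved at the weight~$\aleph_1$ of
  Corollary~\ref{aleph1cor}.
\end{remark}

\end{document}
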